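\documentclass[oneside,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Metrics on quiver moduli and universal approximation]{K\"ahler metrics on framed quiver moduli and universal approximation: short proofs}
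\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Jeffreys and Lau on framed quiver moduli and machine learning. Their Hermitian metrics on the universal bundles, and the positivity of the Ricci curvature, are derived from one recursion for the matrix of paths. The argument works on the exact domain of convergence, which corrects the domain originally proposed, and it yields a K\"ahler metric there even when the quiver has oriented cycles. We also obtain their universal approximation theorem, in the uniform norm, by sending the bias to minus infinity.
\end{abstract}

\maketitle

\section{Introduction}

The weights of a neural network are linear maps attached to the arrows of a directed graph, so they form a quiver representation. Jeffreys and Lau \cite{JL} used this to describe learning as a gradient flow on the moduli space $\cM$ of \emph{framed} representations of a quiver $Q$. Their description rests on two theorems. The first supplies the \emph{metrics} needed to define the cost function and its gradient. The second says that the \emph{activation function} given by the moment map of projective space can approximate any continuous function. The purpose of this paper is to simplify the proofs of both.

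Let us begin with the metrics. A framed representation has a matrix $V_\gamma$ for each path $\gamma$ and a framing matrix $e^{(j)}$ for each vertex $j$. Let $\rho_i$ be the matrix formed by placing side by side the blocks $V_\gamma e^{(t(\gamma))}$, for all paths $\gamma$ ending at $i$. If $Q$ has oriented cycles, $\rho_i\rho_i^*$ may be an infinite series. We write $\cM^c\subset\cM$ for the set on which these series converge for all $i$.

\begin{theorem}[Combining Theorems \ref{thm:metric}, \ref{thm:Ricci} and \ref{thm:cycles}] \label{thm:metric-int}
For every finite quiver $Q$, the set $\cM^c$ is open, and it is all of $\cM$ if $Q$ has no oriented cycle. For each vertex $i$, the expression
\begin{equation}\label{eq:H}
H_i=(\rho_i\rho_i^*)^{-1}=\Bigg(\sum_{h(\gamma)=i}\big(V_\gamma e^{(t(\gamma))}\big)\big(V_\gamma e^{(t(\gamma))}\big)^*\Bigg)^{-1}
\end{equation}
is $\GL_{\vec d}$-equivariant and defines a smooth Hermitian metric on the universal bundle $\cV_i$ over $\cM^c$. The Ricci form of the resulting metric on $\bigotimes_{i\in Q_0}\cV_i$ is a K\"ahler form on $\cM^c$.
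\end{theorem}

This is \cite[Theorem 1.1]{JL}, with two differences that concern only quivers with oriented cycles. First, for such quivers the Ricci form was shown in \cite{JL} to be semi-positive, and here it is positive. Second, the domain of convergence is specified in \cite[Section 3.3]{JL} as a set $\cM^\circ$ on which each oriented cycle has norm less than one. Taken literally, that version of the statement is false, since the series can diverge on $\cM^\circ$ (Example \ref{ex:loops}). Our domain $\cM^c$ is the largest possible one. In particular it contains every point of $\cM^\circ$ at which the $H_i$ are defined.

The proof comes from the recursion
$$\rho_i=\Big(e^{(i)},\ \big(V_a\,\rho_{t(a)}\big)_{h(a)=i}\Big).$$
It shows that the column spans of the $\rho_i$ form a subrepresentation. Stability then forces $\rho_i$ to have full rank, so $\rho_i\rho_i^*$ is positive definite. Next, in a suitable frame along a holomorphic disc, the Ricci form of $\cV_i$ is simply $\|\dot\rho_i\|^2$. Differentiating the same recursion shows that the $\dot\rho_i$ cannot all vanish in a non-zero tangent direction.

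We now turn to the activation function, which is
\begin{equation}\label{eq:sigma}
\sigma(r)=\left(\frac{e^{2r_j}}{1+\sum_{k=1}^n e^{2r_k}}\right)_{j=1}^n,\qquad r\in\R^n .
\end{equation}

\begin{theorem}[same as Theorem \ref{thm:app}] \label{thm:app-int}
Suppose $K\subset\R^{d_1}$ is compact, $f:K\to\R^{d_3}$ is continuous and $\epsilon>0$. Then there are $d_2>0$, real matrices $W_1\in\Mat(d_2,d_1)$ and $W_2\in\Mat(d_3,d_2)$, and $b\in\R^{d_2}$, with
$$\sup_{x\in K}\big\|W_2\,\sigma(W_1x+b)-f(x)\big\|<\epsilon .$$
\end{theorem}

As $K$ has finite volume, this implies the $L^2$ statement \cite[Theorem 1.2]{JL}. The idea is that a very negative bias makes the denominator of $\sigma$ close to $1$, after which the network is close to an arbitrary prescribed polynomial in $e^{2x_1},\ldots,e^{2x_{d_1}}$.

\subsection*{Some related works}
In \cite{JL}, positivity of $H_i$ is proved on a level set of the moment map. The acyclic case is an induction on the vertices. The general case is a second induction, in which chains are attached to a cycle and negative terms are cancelled among several infinite families of paths. The K\"ahler property is obtained from an expansion of $\partial\bar\partial\log\det\rho_i\rho_i^*$, a singular-value decomposition, and Reineke's theorem \cite{Reineke} identifying $\cM$ with a quiver Grassmannian. Our proof needs none of these steps. Variants and applications of the metrics appear in \cite{JL2,Lau}.

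The ideas that replace them have classical sources. For one vertex with one loop, $\rho\rho^*$ is the controllability Gramian of a linear system, and its positivity under a rank condition is basic in control theory \cite{KHN}. The equivalence of controllability with quiver stability is explained in \cite{LR,Bader}. Gramians for one vertex with several loops are studied, in dual form, by Ball, Bolotnikov and Fang \cite{BBF}, and the condition $s_m\to0$ in Section \ref{sec:cycle} corresponds to their strong stability. Our choice of frame is the usual normalization for computing the curvature of a Hermitian bundle at a point; for curvature of quotient bundles see \cite[Chapter 0, Section 5]{GH}.

The approximation theorem is proved in \cite{JL} by a tropical limit and an inductive construction of polyhedral webs. The closest other result we know is due to Nguyen, Lloyd-Jones and McLachlan \cite[Theorem 7]{NLM}. They check that softmax-weighted averages of constants form an algebra separating points, and apply the Stone--Weierstrass theorem. In the present notation, this is the scalar case of Theorem \ref{thm:app-int} with an extra output bias allowed. Our argument needs no output bias and no closure properties of the class of networks. It uses the density of exponential sums, which is a familiar tool for neural networks \cite{Cotter}. For a reader who prefers to assume no approximation theorem at all, Section \ref{sec:explicit} gives a direct estimate. That estimate adapts the known method of normalized Gaussian units \cite{Benaim}, and is related to the approximation of polyhedral partitions by softmax in \cite{JT,LHSL}.

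\subsection*{Organization of this paper}
Section \ref{sec:review} fixes the notation for framed quiver moduli. Theorem \ref{thm:metric-int} is proved in Section \ref{sec:metric}, first without oriented cycles and then in general. Section \ref{sec:approx}, which can be read independently, proves Theorem \ref{thm:app-int}.

\section{Review of framed representations} \label{sec:review}

Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$. The head, tail and length of a path $\gamma$ are written $h(\gamma)$, $t(\gamma)$ and $|\gamma|$. Each vertex has a trivial path, of length zero. Fix $\vec d,\vec n\in\Z_{\geq0}^{Q_0}$. A vertex with $d_i=0$ carries no data, so we delete such vertices and assume that all $d_i\geq 1$.

\begin{defn}
A framed representation $x=(V,e)$ consists of linear maps
$$V_a:\C^{d_{t(a)}}\to\C^{d_{h(a)}}\quad(a\in Q_1),\qquad e^{(i)}:\C^{n_i}\to\C^{d_i}\quad(i\in Q_0).$$
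It is stable if the only family of subspaces $U_i\subset\C^{d_i}$ with $\operatorname{Im}e^{(i)}\subset U_i$ and $V_aU_{t(a)}\subset U_{h(a)}$ for all $i$ and $a$ is $U_i=\C^{d_i}$.
\end{defn}

For $\gamma=a_k\cdots a_1$ we put $V_\gamma=V_{a_k}\cdots V_{a_1}$, and $V_\gamma=I$ for a trivial path. The group $\GL_{\vec d}=\prod_i\GL(d_i,\C)$ acts by
$$g\cdot(V,e)=\big(g_{h(a)}V_ag_{t(a)}^{-1},\ g_ie^{(i)}\big).$$
The stable points form an invariant open subset $R^s$ of the vector space of framed representations. The quotient $\cM=R^s/\GL_{\vec d}$ is a complex manifold, and $R^s\to\cM$ is a holomorphic principal $\GL_{\vec d}$-bundle \cite{King,Nakajima,ER}. The universal bundles are the associated bundles
$$\cV_i=(R^s\times\C^{d_i})/\GL_{\vec d}.$$
We use nothing about $\cM$ beyond this construction.

By the definition of $\cV_i$, a Hermitian metric on it is the same as a smooth family of positive-definite forms $u^*H(x)w$ on $\C^{d_i}$, for $x\in R^s$, which is \emph{equivariant}:
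\begin{equation}\label{eq:equiv}
H(g\cdot x)=(g_i^*)^{-1}H(x)\,g_i^{-1}.
\end{equation}
The same holds over any open subset of $\cM$.

The \emph{Ricci form} of a Hermitian holomorphic bundle is $-\bi\,\partial\bar\partial\log\det H$, where $H$ is the matrix of the metric in any local holomorphic frame and $\bi=\sqrt{-1}$. It is a closed real $(1,1)$-form, and its formation commutes with holomorphic pull-back. Such a form $\omega$ is K\"ahler if $-\bi\,\omega(v,\bar v)>0$ for all non-zero tangent vectors $v$ of type $(1,0)$.

For a matrix $A$, possibly with countably many columns, $\|A\|^2$ denotes the sum of the squared absolute values of its entries.

\section{Hermitian metrics on the universal bundles} \label{sec:metric}

\subsection{The matrix of paths}
For $i\in Q_0$, consider the matrix with $d_i$ rows
$$\rho_i=\rho_i(x)=\big(V_\gamma e^{(t(\gamma))}\big)_{h(\gamma)=i}.$$
Its columns are indexed by the pairs $(\gamma,k)$ with $h(\gamma)=i$ and $1\leq k\leq n_{t(\gamma)}$, and its entries are polynomials in $x$.

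\begin{example}
If $Q$ is one vertex without arrows, then $\rho=e$, and stability means that $e$ has full row rank. Thus $\cM$ is the Grassmannian of $d$-dimensional quotients of $\C^n$, and $(ee^*)^{-1}$ is the quotient metric.
\end{example}

The next lemma lets us treat $\rho_i$ in the same way as $e$ in this example.

\begin{lemma}\label{lem:rho}
For any $Q$ and any $i\in Q_0$, the following hold.
\begin{enumerate}
\item $\rho_i(g\cdot x)=g_i\,\rho_i(x)$ for $g\in\GL_{\vec d}$.
\item With the columns grouped suitably,
\begin{equation}\label{eq:rec}
\rho_i=\Big(e^{(i)},\ \big(V_a\,\rho_{t(a)}\big)_{h(a)=i}\Big).
\end{equation}
\item If $x$ is stable, the columns of $\rho_i(x)$ span $\C^{d_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $g$ acts on $V_\gamma e^{(t(\gamma))}$, all the factors of $g$ cancel except the leftmost. This is (1). For (2), sort the non-trivial paths ending at $i$ by their last arrow. By (2), the column spans $U_i$ of the $\rho_i$ satisfy $\operatorname{Im}e^{(i)}\subset U_i$ and $V_aU_{t(a)}\subset U_{h(a)}$, which gives (3).
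\end{proof}

\subsection{The metric and its Ricci curvature}
In this subsection $Q$ has no oriented cycle. Then there are finitely many paths, so each $\rho_i$ is a finite matrix and $\cM^c=\cM$.

\begin{theorem}\label{thm:metric}
$H_i=(\rho_i\rho_i^*)^{-1}$ is equivariant and defines a Hermitian metric on $\cV_i$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rho}(3), $u^*\rho_i\rho_i^*u=\|u^*\rho_i\|^2>0$ for $u\neq0$. Hence $H_i$ is defined, smooth and positive definite. By Lemma \ref{lem:rho}(1), the action of $g$ replaces $\rho_i\rho_i^*$ by $g_i\rho_i\rho_i^*g_i^*$. Taking inverses gives \eqref{eq:equiv}.
\end{proof}

Let $\omega_i$ be the Ricci form of $(\cV_i,H_i)$.

\begin{theorem}\label{thm:Ricci}
For any constants $c_i>0$, the form $\omega=\sum_ic_i\omega_i$ is K\"ahler. In particular, the Ricci forms of $\bigotimes_i\cV_i$ and of $\bigotimes_i\det\cV_i$ are K\"ahler.
\end{theorem}

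\begin{proof}
Let $v$ be a tangent vector of type $(1,0)$. Take a small holomorphic disc in $\cM$ with velocity $v$ at $z=0$, and lift it to a holomorphic disc $x(z)$ in $R^s$. Write $\rho_i(z)=\rho_i(x(z))$, and let a dot denote $d/dz$ at $0$.

We are free to change the lift by a holomorphic family in $\GL_{\vec d}$. Acting by the constant matrices $(\rho_i(0)\rho_i(0)^*)^{-1/2}$, we arrange that $\rho_i(0)\rho_i(0)^*=I$. Then $g_i(z)=(\rho_i(z)\rho_i(0)^*)^{-1}$ is holomorphic near $0$, with $g_i(0)=I$. Acting by $g(z)$, we arrange that
$$\rho_i(z)\rho_i(0)^*=I\qquad\text{for all $i$ and all small $z$.}$$
It follows that
$$\rho_i(z)\rho_i(z)^*=I+\big(\rho_i(z)-\rho_i(0)\big)\big(\rho_i(z)-\rho_i(0)\big)^*=I+|z|^2\dot\rho_i\dot\rho_i^*+O(|z|^3).$$
The lift trivializes $\cV_i$ along the disc, and in this frame $-\log\det H_i=|z|^2\|\dot\rho_i\|^2+O(|z|^3)$. Therefore
$$-\bi\,\omega(v,\bar v)=\sum_ic_i\|\dot\rho_i\|^2\geq0 .$$
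Suppose the sum is zero, so that every $\dot\rho_i=0$. Differentiating \eqref{eq:rec} gives $\dot e^{(i)}=0$ and $\dot V_a\,\rho_{t(a)}(0)=0$ for all $i$ and $a$. By Lemma \ref{lem:rho}(3), $\dot V_a=0$. Thus $\dot x=0$, and so $v=0$.

The two tensor products have Ricci form $\omega$ with $c_i=\prod_{j\neq i}d_j$ and $c_i=1$ respectively.
\end{proof}

\subsection{Oriented cycles} \label{sec:cycle}
Now let $Q$ be arbitrary. The only new issue is convergence. The series in \eqref{eq:H} has positive semi-definite terms, so it converges exactly when its trace $\|\rho_i\|^2$ is finite, and then it converges absolutely.

\begin{defn}
The domain of convergence is
$$R^c=\{x\in R^s:\|\rho_i(x)\|<\infty\text{ for all }i\in Q_0\},\qquad\cM^c=R^c/\GL_{\vec d}.$$
\end{defn}

The set $R^c$ is invariant by Lemma \ref{lem:rho}(1). On it, $\rho_i$ takes values in the Hilbert space of matrices of the same shape and finite norm.

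\begin{theorem}\label{thm:cycles}
For any $Q$, the set $\cM^c$ is open in $\cM$, and Theorems \ref{thm:metric} and \ref{thm:Ricci} hold over $\cM^c$.
\end{theorem}

We need one lemma, which also describes the domain explicitly. Put
$$s_m=s_m(V)=\sum_{|\gamma|=m}\|V_\gamma\|^2 .$$

\begin{lemma}\label{lem:conv}
A stable point lies in $R^c$ if and only if $s_m<1$ for some $m\geq1$. The set $R^c$ is open, and each $\rho_i$ is holomorphic on it as a map into Hilbert space.
\end{lemma}

\begin{proof}
Let $x\in R^c$, and let $u$ be a column of $\rho_j$. As $\gamma$ runs over the paths starting at $j$, the vectors $V_\gamma u$ occupy distinct column positions in the matrices $\rho_i$. Hence
$$\sum_{t(\gamma)=j}\|V_\gamma u\|^2<\infty .$$
The vectors $u$ with this property form a linear subspace, which is all of $\C^{d_j}$ by Lemma \ref{lem:rho}(3). Summing over the standard basis vectors and over $j$ gives $\sum_ms_m<\infty$. So $s_m<1$ for large $m$.

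Conversely, suppose $s_m<\theta<1$ at a stable point. This persists on a bounded open neighborhood $N\subset R^s$. Cutting paths in two gives $s_{k+m}\leq s_ks_m$, so $s_{qm+r}\leq\theta^qs_r$ on $N$ for $q\geq0$ and $0\leq r<m$. Thus $\sum_ks_k$ converges uniformly on $N$. The blocks of $\rho_i$ with $|\gamma|=k$ have total squared norm at most $s_k\max_j\|e^{(j)}\|^2$. Therefore $N\subset R^c$, and on $N$ the map $\rho_i$ is the uniform limit in norm of its truncations by path length. These are polynomial maps, so $\rho_i$ is holomorphic by the Cauchy integral formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Openness follows from Lemma \ref{lem:conv}. The product $(A,B)\mapsto AB^*$ is bounded and sesquilinear on matrices of finite norm. So the same lemma shows that $\rho_i\rho_i^*$ is smooth on $R^c$. Along a holomorphic disc, it shows that $\rho_i(z)\rho_i(0)^*$ is holomorphic and that $\rho_i(z)=\rho_i(0)+z\dot\rho_i+O(|z|^2)$ in norm, where $\dot\rho_i$ is the entrywise derivative. These facts and Lemma \ref{lem:rho} are all that the proofs of Theorems \ref{thm:metric} and \ref{thm:Ricci} use. Those proofs therefore apply word for word with $R^c$ and $\cM^c$ in place of $R^s$ and $\cM$.
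\end{proof}

This completes the proof of Theorem \ref{thm:metric-int}. The rest of the section compares it with \cite[Section 3.3]{JL}. There, $\cM^\circ$ is the set of classes of points that satisfy the moment-map equations
\begin{equation}\label{eq:moment}
e^{(i)}(e^{(i)})^*-\sum_{t(a)=i}V_a^*V_a+\sum_{h(a)=i}V_aV_a^*=I\qquad(i\in Q_0)
\end{equation}
and have operator norm $\|V_\gamma\|_{\mathrm{op}}<1$ for every oriented cycle $\gamma$.

\begin{example}\label{ex:loops}
Take one vertex with two loops, and $n=d=1$. Equation \eqref{eq:moment} reads $|e|^2=1$. Normalizing $e=1$ identifies $\cM$ with $\C^2$, whose coordinates $\alpha,\beta$ are the two loops. The set $\cM^\circ$ is the bidisc $|\alpha|,|\beta|<1$, while
$$\rho\rho^*=\sum_{k\geq0}\big(|\alpha|^2+|\beta|^2\big)^k .$$
At the point $\alpha=\beta=3/4$ of $\cM^\circ$ this diverges, and the inverses of its partial sums tend to $0$. So \eqref{eq:H} does not give a metric on all of $\cM^\circ$. The set $\cM^c$ is the unit ball. On it $H=1-|\alpha|^2-|\beta|^2$, and the Ricci form is the complex hyperbolic metric.
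\end{example}

\begin{remark}
The divergence is caused by different cycles meeting at a vertex. Suppose instead that at each vertex $j$ the non-trivial closed paths, if any, are the powers of one cycle $l_j$. Every path arises from one of the finitely many paths without repeated vertices by inserting a closed path at each of its vertices. Hence $\sum_\gamma\|V_\gamma\|_{\mathrm{op}}^2$ is bounded by a finite linear combination of products of geometric series with ratios $\|V_{l_j}\|_{\mathrm{op}}^2$. For such quivers, $\cM^\circ\subset\cM^c$.
\end{remark}

\begin{remark}
The inductions in \cite{JL} aim at the inequality $\rho_i\rho_i^*\geq I$ on the level set \eqref{eq:moment}. We did not need it, but on $R^c$ it follows from a telescoping sum. Let $P_k=\sum V_\gamma V_\gamma^*$, summed over the paths of length $k$ ending at $i$. By \eqref{eq:moment}, the terms of length $k$ in $\rho_i\rho_i^*$ add up to at least $P_k-P_{k+1}$. Now sum over $k$, using $P_0=I$ and $\tr P_k\leq s_k\to0$.
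\end{remark}

\section{Universal approximation} \label{sec:approx}

In this section all coefficients are real, and $\sigma$ is the function \eqref{eq:sigma} on $\R^{d_2}$. We shall use the classical theorem on polynomial approximation.

\begin{theorem}[Weierstrass; see {\cite[Theorem 7.32]{Rudin}}]\label{thm:W}
Every continuous real function on a compact subset of $\R^n$ is a uniform limit of polynomials.
\end{theorem}

\begin{theorem}\label{thm:app}
Suppose $K\subset\R^{d_1}$ is compact, $f:K\to\R^{d_3}$ is continuous and $\epsilon>0$. Then there are $d_2>0$, $W_1\in\Mat(d_2,d_1)$, $W_2\in\Mat(d_3,d_2)$ and $b\in\R^{d_2}$ with
$$\sup_{x\in K}\big\|W_2\,\sigma(W_1x+b)-f(x)\big\|<\epsilon .$$
\end{theorem}

\subsection{Proof by translating the bias}

\begin{proof}[Proof of Theorem \ref{thm:app}]
The map $x\mapsto y=(e^{2x_1},\ldots,e^{2x_{d_1}})$ is a homeomorphism from $K$ onto a compact set. Applying Theorem \ref{thm:W} in the variables $y$ to each component of $f$, we get
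$$p(x)=\sum_{j=1}^{d_2}c_j\,e^{2w_j\cdot x},\qquad c_j\in\R^{d_3},\quad w_j\in\Z_{\geq0}^{d_1},$$
with $d_2\geq 1$ and $\sup_K\|p-f\|<\epsilon$. Let $W_1$ have rows $w_j$, let $W_2$ have columns $e^{2t}c_j$, and let $b=(-t,\ldots,-t)$. Then
$$W_2\,\sigma(W_1x+b)=\frac{p(x)}{1+e^{-2t}\sum_je^{2w_j\cdot x}} .$$
Both $p$ and the sum in the denominator are bounded on $K$. So the right side tends to $p$ uniformly on $K$ as $t\to+\infty$, and any large $t$ will do.
\end{proof}

\begin{remark}
In toric terms, we have magnified the moment polytope of $\bP^{d_2}$ at its vertex $0$. In the limit, $\sigma$ becomes the moment map $(e^{2r_j})_j$ of $\C^{d_2}$. The tropical limit used in \cite{JL} rescales the domain of $\sigma$ instead, and produces a step function.
\end{remark}

\subsection{Explicit weights} \label{sec:explicit}
Theorem \ref{thm:W} can be avoided at the cost of a few lines. In the following version of the normalized Gaussian construction, the columns of $W_2$ are values of $f$.

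\begin{proof}[Second proof of Theorem \ref{thm:app}]
Assume $K\neq\emptyset$ and let $C=\max_K\|f\|$. Choose $\delta>0$ so that $\|f(x)-f(x')\|\leq\epsilon/2$ whenever $x,x'\in K$ and $\|x-x'\|\leq2\delta$. Choose $q_1,\ldots,q_{d_2}\in K$ whose $\delta$-balls cover $K$. For $t>0$, let $W_1$ have rows $tq_j$, let $W_2$ have columns $f(q_j)$, and put $b_j=t(4\delta^2-\|q_j\|^2)/2$. For $x\in K$, set
$$u_j=e^{2(W_1x+b)_j}=e^{t(\|x\|^2+4\delta^2-\|x-q_j\|^2)} .$$
Then
$$W_2\,\sigma(W_1x+b)-f(x)=\frac{-f(x)+\sum_ju_j\big(f(q_j)-f(x)\big)}{1+\sum_ju_j}.$$
The terms with $\|x-q_j\|\leq2\delta$ contribute at most $\epsilon/2$ in total. Every other term of the numerator, including $-f(x)$, has norm at most $2Ce^{t\|x\|^2}$. The denominator is at least $e^{t(\|x\|^2+3\delta^2)}$, since some $q_j$ is within $\delta$ of $x$. So the error is at most $\epsilon/2+2C(d_2+1)e^{-3t\delta^2}$ on all of $K$, and this is less than $\epsilon$ for large $t$.
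\end{proof}

\end{document}
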